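\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand*{\QED}{\hfill\ensuremath{\square}\medskip}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fb}{\bar F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Redundancy scheduling with general service requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under redundancy scheduling each job is copied to $d$ out of $N$ first-come first-served queues, and it leaves when one copy is finished. The work spent on a job then depends on the state of the system, and the stability condition is known explicitly only in a few special cases.

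We determine the capacity, i.e., the critical arrival rate, up to a constant factor for all service requirement distributions and all numbers of servers. For independent replicas we obtain explicit formulas whose error factor is an absolute constant: it does not depend on $N$, on $d$ or on the distribution. For arbitrarily dependent replicas we obtain a formula in terms of one scalar differential equation, with an error factor that depends only on $d$. No moment or regularity conditions are needed, except that the smallest replica has a finite mean, without which the system is never stable.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Replicating jobs is a common way to protect a parallel-server system against long queues and slow executions. In the cancel-on-completion version of redundancy scheduling, an arriving job places replicas at $d$ randomly selected servers, each of which works first-come first-served (FCFS), and the first replica to finish removes the others. Replication shortens a job if one of its replicas is small, but it also makes several servers work on the same job. How these effects balance depends on the times at which the replicas start, and thus on the whole workload vector. As a result, even the largest arrival rate that the system can sustain is hard to find.

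Gardner \textit{et al.}~\cite{G17} showed that for independent exponential replicas this capacity is the same as without replication. Raaijmakers, Borst and Boxma~\cite{RBB} proved that the capacity is always at least the reciprocal of the mean size of the smallest replica. They also proved that this bound, which does not involve $N$, is asymptotically tight for scaled Bernoulli service requirements of large scale. They posed the problem of finding the stability condition for more general distributions, which is also Open Problem~1 in the survey~\cite{survey}.

Several partial answers have been given since. Anton \textit{et al.}~\cite{AAJV} expressed the capacity for identical exponential replicas through a saturated system. Mendelson~\cite{M} gave a closed-form sufficient condition for general joint distributions in discrete time, but for large $N$ it does not improve on the capacity without replication. Comparisons with no replication and with full replication are available under ageing assumptions~\cite{JSW,RB}. Hellemans \textit{et al.}~\cite{HBH} derived mean-field equations that can be solved numerically. Stolyar~\cite{S21,S25} characterized the capacity implicitly for every $N$. He bounded its many-server limit by the speeds of travelling waves, and identified the limit with such a speed for increasing hazard rates. These results do not provide matching bounds that can be read off from a general distribution.

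In this paper we give such bounds. For $d\ge3$ independent replicas, the capacity is within an absolute constant factor of a closed-form expression in $N$, $d$ and the distribution function (Theorem~\ref{thm:ind}). For replicas with any exchangeable joint distribution, it is within a factor depending only on $d$ of a quantity defined by a scalar differential equation (Theorem~\ref{thm:gen}). This covers the S\&X model of~\cite{SX}, and the equation has an explicit solution when $d=2$. The theorems do not give the exact threshold, and the constants produced by the proofs are large. Their strength is uniformity: they give the order of the capacity in every regime in which the number of servers, the distribution and, for independent replicas, the number of replicas vary together.

Section~\ref{sec:model} describes the model and states the two theorems. Sections~\ref{sec:suff} and~\ref{sec:nec} prove the sufficient and the necessary conditions. Section~\ref{sec:ex} evaluates the formulas in examples, and Section~\ref{sec:concl} concludes.

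\section{Workload model and capacity formulas}
\label{sec:model}
There are $N\ge d\ge2$ FCFS servers of unit speed, and jobs arrive as a Poisson process of rate $\lambda$. Each job samples an ordered set $S$ of $d$ distinct servers uniformly at random. Independently, it draws nonnegative service requirements $(B_1,\dots,B_d)$ from an exchangeable distribution. Different jobs are independent. We index the requirements by the sampled servers when convenient. A job acts on a workload vector $W$ by
\begin{equation}
T=\min_{i\in S}\,(W_i+B_i),\qquad W_i\leftarrow\max\{W_i,T\}\quad(i\in S).
\label{eq:job}
\end{equation}
This map is monotone and commutes with adding a constant to all coordinates. Between arrivals the positive workloads decrease at unit rate. The system is \textit{stable} if the empty state is positive recurrent, and the \textit{capacity} $\lambda^*$ is the supremum of the stable arrival rates.

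Write
\[
q_r(t)=\P(B_1>t,\dots,B_r>t),\qquad R(y)=\int_y^\infty q_d(t)\,dt .
\]
Thus $R(0)$ is the mean size of the smallest replica. We assume $0<R(0)<\infty$; if $R(0)=\infty$, the work per job has infinite mean. We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. A subscript lists the parameters on which $C$ may depend.

The \textit{free process} $W(n)$ is obtained by applying $n$ jobs to $W(0)=0$, with no decrease in between. Let $S_n$ and $T_n$ belong to job $n$, let $\mathcal F_n$ be the history of the first $n$ jobs, and put $M_n=\max_iW_i(n)$. The next lemma is an instance of the saturation rule of Baccelli and Foss~\cite{BF}; see also~\cite{S21}.

\begin{lemma}
\label{lem:sat}
The limit $\gamma=\lim M_n/n$ exists almost surely and in mean, it satisfies $R(0)/N\le\gamma\le R(0)$, and $\lambda^*=1/\gamma$.
\end{lemma}
\Proof By monotonicity $M_n$ is subadditive, and $\E M_1=R(0)$. Kingman's subadditive ergodic theorem gives a constant limit $\gamma\le R(0)$. Each job raises its lowest sampled server by at least $\min_iB_i$, so $\gamma\ge R(0)/N$.

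If $n$ jobs have arrived by time $t$, the largest workload is at least $M_n-t$. It therefore diverges when $\lambda\gamma>1$. If $\lambda\gamma<1$, choose $n$ with $\lambda\E M_n<n$, and postpone each block of $n$ jobs until its last arrival. This shows that the largest workload at the ends of blocks is bounded by the workload in a $GI/G/1$ queue with mean interarrival time $n/\lambda$ and service times distributed as $M_n$. That queue has load below one. Hence the workloads return to a bounded set in finite mean time, and from there one long interarrival time empties the system. \QED

For $\kappa>0$ let $\xi=\xi_\kappa$ be the absolutely continuous solution of
\begin{equation}
\kappa\,\xi'(t)=-\sum_{r=1}^{d-1}\xi(t)^{d-r}q_r(t),\qquad \xi(0)=1 .
\label{eq:ode}
\end{equation}
It is positive and nonincreasing. Let $\kappa^*$ be the infimum of all $\kappa$ for which
\begin{equation}
R(y)\le\kappa\max\{\xi_\kappa(y),1/N\}\qquad\text{for all }y\ge0 .
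\label{eq:crit}
\end{equation}

\begin{theorem}
\label{thm:gen}
For every exchangeable distribution of the replicas and all $N\ge d\ge 2$,
\[
\lambda^*\asymp_d N/\kappa^* .
\]
\end{theorem}

For $d=2$ we have $\xi_\kappa(y)=\exp(-\E[\min\{B_1,y\}]/\kappa)$. Note also that $R(0)\le\kappa^*\le NR(0)$. By Lemma~\ref{lem:sat}, we may therefore assume in the proof of Theorem~\ref{thm:gen} that $N$ exceeds any given function of $d$.

Now let the replicas be independent with distribution function $F$, and put $\Fb=1-F$. Define
\[
\sigma(y)=1+\frac{dF(y)}{\Fb(y)},\qquad a(y)=\min\Big\{1,\frac{d\sigma(y)}N\Big\},\qquad \beta=\log\frac N{N-d},
\]
where $\sigma$ and $\beta$ may be infinite, and set
\begin{equation}
\ell(x)=\frac Nd+\frac{\log^+(dF(x))}{\beta},\qquad
\Gamma=\inf_{x\ge0}\Big\{\frac x{\ell(x)}+\sup_{y\ge x}a(y)R(y)\Big\}.
\label{eq:Gamma}
\end{equation}
The functions $\sigma$, $a$ and $\ell$ are nondecreasing and right-continuous, and $\beta\ge d/N$.

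\begin{theorem}
\label{thm:ind}
For independent replicas with any distribution and all $N\ge d\ge3$,
\[
\lambda^*\asymp 1/\Gamma .
\]
\end{theorem}

Together with the case $d=2$ of Theorem~\ref{thm:gen}, this determines the capacity for independent replicas up to an absolute constant for all $N$, $d$ and $F$. Theorem~\ref{thm:gen} follows from Propositions~\ref{prop:sg} and~\ref{prop:ng} below, and Theorem~\ref{thm:ind} from Propositions~\ref{prop:si} and~\ref{prop:ni}.

\begin{remark}\rm
The formulas can be read as follows. A job with only large replicas moves $d$ servers far ahead of the rest. Later jobs that sample these servers have fewer usable replicas, and so are more likely to move further servers ahead. In~\eqref{eq:crit}, $R(y)/\kappa$ is the fraction of servers placed at distance $y$ by the first mechanism, and $\xi(y)$ is the fraction that can be tolerated before the second one takes over. In~\eqref{eq:Gamma}, the supremum measures the same feedback, while $\ell(x)$ is the number of jobs that can run side by side on replicas of size at most $x$. The cutoff at $1/N$ is in the spirit of Brunet and Derrida~\cite{BD}, and the supremum has the form of Muckenhoupt's condition for Hardy inequalities~\cite{Mu}. We use no results from these two papers.
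\end{remark}

We will need one elementary fact. Put $\psi(s)=(1+(s-1)/d)^{-d}$, so that $\Fb^d=\psi(\sigma)$. Differentiation shows that $(1+s)^2\psi(s)$ is nonincreasing on $[1,\infty)$. Hence
\begin{equation}
e^{1-s}\le\psi(s)\le 4s^{-2},\qquad \psi(s)\le4(s'/s)^2\psi(s')\qquad(s\ge s'\ge1).
\label{eq:psi}
\end{equation}

\section{Sufficient stability conditions}
\label{sec:suff}
The sufficient condition of~\cite{RBB} is obtained by following the largest workload. We follow a reference level instead, and limit the number of servers at each distance above it. We will call a level $m$ \textit{admissible} after job $n$ if it meets a list of such limits. Every level above an admissible one will be admissible. Given $v>0$ and an admissible $m_0$, set
\[
m_n=m_{n-1}+\Delta_n+v,
\]
where $\Delta_n\ge0$ is the least number for which $m_{n-1}+\Delta_n$ is admissible after job $n$. Admissibility will imply that $M_n-m$ is bounded above by a constant, so that
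\begin{equation}
\gamma\le v+\limsup_{n\to\infty}\E\Delta_n .
\label{eq:ref}
\end{equation}

We begin with exchangeable replicas. Fix $\kappa$ satisfying~\eqref{eq:crit}. Choose $\epsilon>0$ with $R(\epsilon^{-1}\log2)\le\kappa/N$ and put $\zeta(t)=\xi(t)e^{-\epsilon t}$. Then $R\le2\kappa\max\{\zeta,1/N\}$. By~\eqref{eq:ode}, $-\log\zeta$ is concave and increases from $0$ to $\infty$. Let $J=\lceil\log_2N\rceil$, and define $0=z_0<\dots<z_J$ by $\zeta(z_j/2)=2^{-j}$. The function $\rho=\sum_{r=1}^d\zeta^{d-r}q_r$ is nonincreasing, and
\begin{equation}
\int_y^\infty\rho(t)\,dt\le R(y)+\kappa\zeta(y)\le5\kappa\zeta(y)\qquad(0\le y\le z_J/2).
\label{eq:rho}
\end{equation}
Call a random variable $Y\in[0,z_J]$ \textit{thin} if $\P(Y>w)\le2\zeta(w/2)$ for all $w\ge0$.

\begin{lemma}
\label{lem:flux}
Let $Y_1,\dots,Y_d$ be thin, independent of each other and of the service requirements, and let $T=\min_i(Y_i+B_i)$. There is a constant $C_1$, depending only on $d$, such that
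\[
\int_z^\infty\P\big(\min_iY_i\le w<T\big)\,dw\le C_1\kappa\,\zeta(z/2)\qquad(0\le z\le z_J).
\]
\end{lemma}
\Proof Suppose that exactly $r\ge1$ of the $Y$'s are at most $w$, and that $Y_i$ is the largest of these. Then $T>w$ requires $r$ given replicas to exceed $w-Y_i$. Since $\zeta$ and $q_r$ are nonincreasing,
\begin{align*}
\P\big(\min_iY_i\le w<T\big)&\lesssim_d\sum_{i,r}\zeta(w/2)^{d-r}\,\E[q_r(w-Y_i);\,Y_i\le w]\\
&\lesssim_d\rho(w/2)+\sum_i\E[\rho(w-Y_i);\,w/2<Y_i\le w].
\end{align*}
The integral of the first term is bounded by~\eqref{eq:rho}. After substituting $t=w-Y_i$, the integral of each other term is at most
\[
\int_{z/2}^\infty\rho(t)\,dt+2\int_0^{z/2}\rho(t)\,\zeta\Big(\frac{z-t}2\Big)\,dt .
\]
For $t\le z/2$, concavity of $-\log\zeta$ gives
\[
\frac{\zeta((z-t)/2)}{\zeta(z/2)}\le\frac{\zeta(t/2)}{\zeta(t)}\le\zeta(t)^{-1/2}.
\]
Finally, splitting at the points $z_j/2$ and using~\eqref{eq:rho} shows that $\int_0^{z_J/2}\rho\,\zeta^{-1/2}\lesssim\kappa$. \QED

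We now introduce an auxiliary Markov chain for the height of a single server above the reference level. Assume that $\pi=de^{2d}/N\le1$, and put $v=2\pi C_1\kappa$. Let $Y_2^*,\dots,Y_d^*$ be independent copies of the stochastically largest thin variable. From state $U\in[0,z_J]$ the chain moves to $(\min\{U',z_J\}-v)^+$. Here $U'=U$ with probability $1-\pi$, and otherwise
\[
U'=\max\big\{U,\ \min\{U+B_1,Y_2^*+B_2,\dots,Y_d^*+B_d\}\big\}.
\]
Its transition operator $P$ maps nondecreasing functions to nondecreasing functions.

\begin{lemma}
\label{lem:chain}
If $U_0=0$, then $\P(U_n>w)\le\zeta(w/2)/2$ for all $n$ and $w\ge0$.
\end{lemma}
\Proof We use induction, so we may assume that $U_n$ is thin. Let $w\le z_J$. By monotonicity, $U_{n+1}$ is stochastically larger than $U_n$. Also $U_n'\ge U_{n+1}+v$ whenever $U_{n+1}>w$. Therefore
\begin{align*}
v\,\P(U_{n+1}>w)&\le\E(U_n'-w)^+-\E(U_{n+1}-w)^+\\
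&\le\E(U_n'-w)^+-\E(U_n-w)^+\le\pi C_1\kappa\,\zeta(w/2),
\end{align*}
where the last step is Lemma~\ref{lem:flux}. \QED

\begin{proposition}
\label{prop:sg}
For exchangeable replicas, $\gamma\lesssim_d\kappa^*/N$.
\end{proposition}
\Proof Call $m$ admissible if, for each $j=0,\dots,J$, fewer than $N2^{-j}$ servers lie above $m+z_j$. In particular, none lies above $m+z_J$. Take $m_0=0$ and put $H_i(n)=(W_i(n)-m_n)^+$. The height $H_i(n)$ of a uniformly chosen server is thin, given $\mathcal F_n$. Let $H'$ and $T$ result from applying job $n+1$ to $H(n)$. Then
\[
W_i(n+1)-m_n\le H_i',\qquad H_i(n+1)\le(\min\{H_i',z_J\}-v)^+ .
\]
Each ordered sample of $d$ distinct servers has probability at most $e^dN^{-d}$. At the cost of a factor $e^d$, we may thus replace the sampled heights by independent thin variables.

Let $f:[0,z_J]\to[0,1]$ be nondecreasing, and put $\tilde f(w)=f((\min\{w,z_J\}-v)^+)$. The sum $\delta=\sum_i(\tilde f(H_i')-\tilde f(H_i(n)))$ lies in $[0,d]$, so $e^\delta\le1+e^d\delta$. By exchangeability and the choice of $\pi$,
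\[
e^d\,\E[\delta\mid\mathcal F_n]\le\sum_i(Pf-\tilde f)(H_i(n)).
\]
It follows that
\[
\E\big[e^{\sum_if(H_i(n+1))}\mid\mathcal F_n\big]\le e^{\sum_iPf(H_i(n))}.
\]
Let $Z_j(n)$ be the number of heights above $z_j$. Iterate the last inequality, starting from $f(w)=\ind\{w>z_j\}$. With Lemma~\ref{lem:chain} this yields $\E e^{Z_j(n)}\le e^{N2^{-j-1}}$, and hence
\begin{equation}
\P\big(Z_j(n)+d\ge N2^{-j}\big)\le e^{d-N2^{-j-1}}.
\label{eq:conc}
\end{equation}

Job $n+1$ can violate the $j$-th limit only if the event in~\eqref{eq:conc} occurs and $\min_{i\in S_{n+1}}H_i(n)\le z_j<T$. Raising the level by $T-z_j$ then restores the limit. By Lemma~\ref{lem:flux},
\[
\E\Big[T-z_j;\ \min_{i\in S_{n+1}}H_i(n)\le z_j<T\Bigm|\mathcal F_n\Big]\le e^dC_1\kappa2^{-j}.
\]
Therefore $\E\Delta_{n+1}\lesssim_d\kappa\sum_j2^{-j}e^{-N2^{-j-1}}\lesssim\kappa/N$. Now apply~\eqref{eq:ref} and take the infimum over $\kappa$. \QED

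For independent replicas we count jobs rather than servers, which avoids the loss of factors depending on $d$. We also keep a reserve of servers well below the reference level. The symbols $J$, $z_j$ and $v$ are redefined.

\begin{proposition}
\label{prop:si}
For independent replicas, $\gamma\lesssim\Gamma$.
\end{proposition}
\Proof Fix $x\ge0$ and let $h=x/\ell(x)+\sup_{y\ge x}a(y)R(y)>0$. We show that $\gamma\lesssim h$.

\textit{Step 1: admissible levels.} Let $J\ge0$ be the largest integer with $(2^J-1)d\le N/2$. Put $s_j=N/(2^jd)$, so that $1\le s_J<4$. Define
\[
y_j=\inf\{y\ge x:\sigma(y)\ge s_j\}\quad(0\le j\le J),\qquad y_{J+1}=x,\qquad y_{-1}=\infty .
\]
Then $R(y_j)\le2^jh$ for $0\le j\le J$, and $R(y_{J+1})\le hN/d\le2^{J+2}h$. Let $z_J=0$ and $z_{j-1}=z_j+y_{j-1}$ for $j=J,\dots,0$. Write $A=dF(x)$ and take $m_0=x$. A level $m\ge0$ is admissible after job $n$ if
\begin{itemize}
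\item[(I)] for each $j=0,\dots,J$, fewer than $2^j$ of $T_1,\dots,T_n$ exceed $m+z_j$;
\item[(II)] at least $N/(4\sqrt A)$ servers lie at or below $m-x$.
\end{itemize}
Condition (II) is imposed only if $\ell(x)>5N/d$. In that case $1<A\le d$ and $\ell(x)\le(1+\log A)N/d$.

Under (I), at most $(2^j-1)d$ servers lie above $m+z_j$. This is a fraction below $1/s_j$; it is zero for $j=0$ and at most $1/2$ for $j=J$. Let $G(w)$ be the supremum of $\P(T>m+w)$ for the next job, over all configurations that satisfy these bounds and, if imposed, (II). The function $G$ is nonincreasing.

\textit{Step 2: the tail of $G$.} We claim that for an absolute constant $C_2\ge1$,
\begin{equation}
\int_{z_j}^\infty G(w)\,dw\le C_22^jh\qquad(0\le j\le J).
\label{eq:G}
\end{equation}
By Maclaurin's inequality, the average of $\prod_{i\in S}p_i$ over all $d$-sets $S$ is at most $(N^{-1}\sum_ip_i)^d$ when all $p_i\ge0$. Hence $G(z_0+t)\le\Fb(t)^d$ and
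\begin{equation}
G(z_j+t)\le\big(\Fb(t)+F(t)/s_j\big)^d\le\psi(s)e^{s/s_j}\qquad(1\le s\le\sigma(t),\ s<\infty).
\label{eq:mac}
\end{equation}
Under (II) we also have $G\le(1-F(x)/(4\sqrt A))^d\le e^{-\sqrt A/4}$.

Split $[z_j,z_{j-1})$ at $z_j+y_j$. On the second part we have $w=z_j+t$ with $y_j\le t<y_{j-1}$, and $\sigma(t)<2s_j$ if $j\ge1$. Thus $G(z_j+t)\le e^2\Fb(t)^d$, and this part contributes at most $e^22^jh$.

The first part has length $y_j$, and on it $G\le G(z_j)\le e^3\psi(s_j)$. For $j<J$ this is~\eqref{eq:mac} with $z_j=z_{j+1}+y_j$, and for $j=J$ it follows from~\eqref{eq:psi}. Since $\Fb^d\ge\psi(s_i)$ on $[y_{i+1},y_i)$, we have
\[
(y_i-y_{i+1})\psi(s_i)\le R(y_{i+1})\le2^{i+2}h .
\]
By~\eqref{eq:psi},
\[
(y_j-x)\psi(s_j)\le\sum_{i=j}^J2^{i+2}h\cdot4\cdot4^{j-i}\le32\cdot2^jh .
\]
It remains to bound $xG(z_j)$, using $x\le h\ell(x)$ and $N/d=2^js_j$. If $\ell(x)\le5N/d$, then $x\psi(s_j)\le20\cdot2^jh$. Otherwise the geometric mean of the two bounds on $G(z_j)$ gives
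\[
xG(z_j)\lesssim h\,2^js_j(1+\log A)\,e^{-\sqrt A/8}s_j^{-1}\lesssim2^jh .
\]
So $\int_{z_j}^{z_{j-1}}G\lesssim2^jh$. Summing the geometric series proves~\eqref{eq:G}.

\textit{Step 3: restoring} (I). Take $v=2eC_2h$, and fix $j$ and $k=2^j$. Job $n$ can violate the $j$-th limit only on the event $E$ that $k-1$ earlier jobs have $T_l>m_{n-1}+z_j$. Raising the level by $(T_n-m_{n-1}-z_j)^+$ restores the limit. By~\eqref{eq:G}, this amount has mean at most $C_2kh$ given $\mathcal F_{n-1}$.

Each of the $k-1$ jobs satisfies $T_l-m_{l-1}>z_j+(n-l)v$, which has probability at most $G(z_j+(n-l)v)$ given $\mathcal F_{l-1}$. The sum of these bounds over $l<n$ is at most $C_2kh/v=k/(2e)$. A union bound and successive conditioning give
\[
\P(E)\le\frac{(k/2e)^{k-1}}{(k-1)!}\le2^{1-k}.
\]
The mean increase needed for (I) is therefore at most $C_2h\sum_{k\ge1}k2^{1-k}=4C_2h$.

\textit{Step 4: restoring} (II). Once (I) holds, half of the servers lie at or below the level, so a further increase by $x$ ensures (II). This is needed only if (II) fails for $m_{n-1}$ after job $n$.

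Let $L=\lfloor\log A/(2\beta)\rfloor$. Since $\log A/\beta>\frac45\ell(x)>4$, we have $L\ge\ell(x)/5$, and so $Lv\ge x$. For $n>L$, at least $N/2$ servers satisfy $W_i(n-L)\le m_{n-L}-v\le m_{n-1}-x$. Each of them is missed by the next $L$ jobs with probability $e^{-\beta L}\ge A^{-1/2}$, and these events are pairwise negatively correlated. The number of missed servers thus has conditional mean at least $N/(2\sqrt A)$, and variance at most its mean. By Chebyshev's inequality, (II) fails with probability at most $8\sqrt A/N\le8d/(N\sqrt A)$. The mean cost is at most $8h(1+\log A)/\sqrt A\lesssim h$.

Hence $\E\Delta_n\lesssim h$ for large $n$, and~\eqref{eq:ref} completes the proof. \QED

\section{Necessary stability conditions}
\label{sec:nec}
Throughout this section $v=2\gamma$. We introduce an auxiliary system that is pushed forward whenever it falls behind a line of slope $v$. Since the free process is slower than the line, pushes must be frequent. If the formulas were much larger than $\gamma$, the servers would instead move ahead of the line on their own.

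Given $\theta>0$, define
\[
V_n=-\frac1\theta\log\Big(\frac1N\sum_ie^{-\theta W_i(n)}\Big),\qquad c_n=\max_{0\le l\le n}(vl-V_l),
\]
and let $X_i(n)=W_i(n)+c_n$. Thus $X(n)$ arises from $X(n-1)$ by applying job $n$ and then adding a nonnegative constant to all coordinates. The \textit{lags} $g_i(n)=vn-X_i(n)$ satisfy
\begin{equation}
\frac1N\sum_ie^{\theta g_i(n)}\le1 .
\label{eq:lag}
\end{equation}

Given also $y>0$ and a time $n$, consider the level $b=vn+y/2$. We say that job $l$ \textit{clears} if the value $T$ in~\eqref{eq:job}, computed from $X(l-1)$, exceeds $b$. Let $\mathcal C_l$ be the set of servers sampled by clearing jobs up to time $l$, and let $Z_l=|\mathcal C_l|$. These servers lie above $b$, and either $Z_l=0$ or $Z_l\ge d$. Put
\[
t_l=2(b-vl)=y+2v(n-l),\qquad \Phi_l=\frac1N\sum_ie^{\theta(b-X_i(l))}\ind\{X_i(l)\le b\}.
\]
All these objects depend on $n$. Each term of $\Phi_l$ is nonincreasing in $l$.

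\begin{lemma}
\label{lem:front}
Let $y\ge20v$, $0<\alpha\le1$ and $\alpha\theta y\ge32$. Suppose that for each $n$ we have an event $E_n\in\mathcal F_n$ on which
\begin{equation}
\E[\Phi_{l+1}^\alpha\mid\mathcal F_l]\le e^{-5\alpha\theta v}\,\Phi_l^\alpha\qquad\text{for all }l\ge n .
\label{eq:decay}
\end{equation}
Then $\P(E_n)\le2/3$ for infinitely many $n$.
\end{lemma}
\Proof Call $n$ a contact time if equality holds in~\eqref{eq:lag}. The sequence $c_n$ increases only at contact times, and by at most $v$ per step, because $V_n$ is nondecreasing. Since $c_n\ge vn-M_n$ and $v=2\gamma$,
\[
\limsup_{n\to\infty}\P(n\text{ is a contact time})\ge1/2 .
\]
Let $L=\lfloor y/(4v)\rfloor\ge y/(5v)$. By~\eqref{eq:lag} we have $\Phi_n\le e^{\theta y/2}$, so~\eqref{eq:decay} gives
\[
\P(E_n,\ \Phi_{n+L}>1)\le e^{-\alpha\theta y/2}\le e^{-16}.
\]
If $\Phi_{n+L}\le1$, the left side of~\eqref{eq:lag} at time $n+L$ is at most $2e^{-\theta y/4}<1$. Hence $\P(E_n)\le1-\P(n+L\text{ is a contact time})+e^{-16}$. \QED

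\begin{proposition}
\label{prop:ng}
For exchangeable replicas, $\kappa^*/N\lesssim_d\gamma$.
\end{proposition}
\Proof Assume $N\ge6d$. We show that $\kappa=DNv$ satisfies~\eqref{eq:crit} if $D$ is large enough in terms of $d$. Put $\mu(t)=\int_0^tq_1$ and $D_0=5\cdot3^d$. If $\mu(\infty)\le D_0Nv$, then $\xi\ge1-d\mu(\infty)/\kappa\ge1/2$ and $R\le\mu(\infty)\le\kappa/2$, and we are done. Otherwise choose $\theta$ with $\mu(1/\theta)=D_0Nv$. Take $y=32/\theta$ and $\alpha=1$. Then $y\ge20v$ because $\mu(t)\le t$, and $\mu(y)\le32D_0Nv$ by concavity.

Let $E_n=\{Z_n\ge N/2\}$. On $E_n$, a later job samples a given server $i\notin\mathcal C_n$ together with $d-1$ members of $\mathcal C_n$ with probability at least $3^{1-d}d/N$. Such a job multiplies the $i$-th term of $\Phi$ by at most $e^{-\theta B_i}$. Since $\E[1-e^{-\theta B_1}]\ge\theta\mu(1/\theta)/2$, condition~\eqref{eq:decay} holds.

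Suppose that~\eqref{eq:crit} fails at $y^*$. Decreasing $y^*$ if necessary, we may assume that $\xi(y^*)\ge1/N$ and $R(y^*)\ge\kappa\xi(y^*)$. The function
\[
\rho^*(t)=q_d(t)+\ind\{t\le y^*\}\sum_{r=1}^{d-1}\xi(t)^{d-r}q_r(t)
\]
is nonincreasing, integrable and bounded by $d$. By~\eqref{eq:ode},
\begin{equation}
\int_t^\infty\rho^*\ge\kappa\xi(t)\quad(t\le y^*),\qquad \int_y^\infty\rho^*\ge\kappa-d\mu(y)\ge\kappa/2 .
\label{eq:rhostar}
\end{equation}
Let $\tau$ be the first time $l$ at which one of the following happens:
\[
\text{(a) }Z_l\ge N/2;\qquad\text{(b) }l=n;\qquad\text{(c) }t_l\le y^*\text{ and }Z_l<N\xi(t_l).
\]
Let $l<\tau$. By~\eqref{eq:lag}, at least $N/3$ servers outside $\mathcal C_l$ have lag at most $y/2$, and so lie at or above $b-t_l$. A job that samples $r$ of these and $d-r$ members of $\mathcal C_l$ clears with probability at least $q_r(t_l)$. If $t_l\le y^*$, then $Z_l\ge N\xi(t_l)\ge1$, so $Z_l\ge d$, and such a sample has probability at least $6^{-d}e^{-d}\xi(t_l)^{d-r}$. If $t_l>y^*$, we use only $r=d$. In both cases
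\[
\P(Z_{l+1}>Z_l\mid\mathcal F_l)\ge2c\,\rho^*(t_l),\qquad c=(6e)^{-d}/2 .
\]
Consequently $\exp(-Z_l+c\sum_{k<l}\rho^*(t_k))$, stopped at $\tau$, is a supermartingale. For large $n$, with probability at least $1-e^{-2}$,
\[
Z_\tau\ge c\sum_{k<\tau}\rho^*(t_k)-2\ge\frac c{2v}\int_{t_\tau}^\infty\rho^*-c(d+1)-2 .
\]
Consider this event and use~\eqref{eq:rhostar}. In case (c) we would have $N\xi(t_\tau)\ge1$ and $Z_\tau\ge cDN\xi(t_\tau)/2-c(d+1)-2$, which is impossible for large $D$. In case (b) we get $Z_n\ge cDN/4-c(d+1)-2\ge N/2$. Thus $\P(E_n)\ge1-e^{-2}>2/3$ for all large $n$, contradicting Lemma~\ref{lem:front}. \QED

We turn to independent replicas, with $N>d\ge3$. Let $D=2000$ and
\[
x_1=\sup\{x\ge0:x\le Dv\,\ell(x)\}.
\]
Since $\ell$ is bounded, nondecreasing and right-continuous,
\begin{equation}
x_1\le Dv\,\ell(x_1),\qquad dF(t)\le e^{\beta t/(Dv)}\quad(t\ge x_1).
\label{eq:x1}
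\end{equation}
Call $y$ \textit{distant} if $y\ge x_1$ and $y\ge Dv\,\sigma(y)N/d$.

\begin{lemma}
\label{lem:distant}
If $y$ is distant, then $a(y)R(y)\lesssim v$.
\end{lemma}
\Proof Write $u=\Fb(y)>0$, $p=F(y)$ and $\sigma=\sigma(y)$. Put $A=u\sigma=1+(d-1)p$, so that $\max\{1,dp\}\le A\le\sigma$. Choose
\[
(\eta,\alpha)=\begin{cases}(du/N,\,1),&\beta<3,\\(\beta,\,1/\beta),&\beta\ge3,\end{cases}
\qquad\theta=\frac\eta{60v}.
\]
As $y$ is distant and $\eta\ge du/N$, we have $y\ge20v$, $\theta y\ge32A$ and $\alpha\theta y\ge32$.

\textit{Step 1: servers with large lags.} We have $dF(t)\le e^{\theta t/4}$ for $t\ge y$. Indeed, if $p\ge1/2$ then $\theta y/4\ge4d$. If $p<1/2$ then $\eta\ge\beta/8$, because $d/N=1-e^{-\beta}\ge\beta/4$ for $\beta<3$, and~\eqref{eq:x1} applies.

For $l\le n$ put $\epsilon_i=F(2g_i(l))\ind\{2g_i(l)>y\}$. Distinguishing whether or not $2g_i(l)\le t_l$, we find
\begin{equation}
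\Fb(b-X_i(l))\ge\Fb(t_l)(1-\epsilon_i).
\label{eq:eps}
\end{equation}
Moreover, by~\eqref{eq:lag},
\begin{equation}
\frac dN\sum_i\epsilon_i\le\frac1N\sum_ie^{\theta g_i(l)/2}\ind\{g_i(l)>y/2\}\le e^{-\theta y/4}\le\frac1{8A}.
\label{eq:epssum}
\end{equation}

\textit{Step 2: the events $E_n$.} Let $E_n=\{N-Z_n\le N/(4A)\}$. On $E_n$, \eqref{eq:eps}, \eqref{eq:epssum} and monotonicity give, for all $l\ge n$,
\[
\frac dN\sum_iF(b-X_i(l))\le\frac{dp}{4A}+\frac1{8A}\le\frac12 .
\]
So a later job clears with probability at least $1/2$. Also, given that it samples server $i$, all its other replicas would end above $b$ with probability at least $1/2$.

Suppose $\beta<3$. With probability at least $du/(2N)$, server $i$ is sampled, $B_i>y$, and the other replicas end above $b$. The $i$-th term of $\Phi$ is then multiplied by at most $e^{-\theta y}\le1/2$. Hence $\E[\Phi_{l+1}\mid\mathcal F_l]\le(1-\eta/4)\Phi_l$.

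Suppose $\beta\ge3$. The unsampled servers carry on average a fraction $e^{-\beta}$ of $\Phi_l$. By Markov's inequality, with probability at least $1/4$ the job clears and this fraction is at most $4e^{-\beta}\le e^{-\beta/2}$. Hence
\[
\E[\Phi_{l+1}^\alpha\mid\mathcal F_l]\le\big(\tfrac34+\tfrac14e^{-1/2}\big)\Phi_l^\alpha\le e^{-1/12}\Phi_l^\alpha .
\]
In both cases~\eqref{eq:decay} holds. By Lemma~\ref{lem:front}, $\P(E_n^c)\ge1/3$ for infinitely many $n$.

\textit{Step 3: growth of $Z_l$.} Define the nonnegative decreasing function
\[
\Psi(Z)=\ind\{Z=0\}+\frac N{d\sigma}\Big(\frac1{1+\sigma Z/N}+1-\frac ZN\Big),\qquad0\le Z\le N .
\]
It satisfies $\Psi(0)\le3/a(y)$. Let $l<n$ and $q=\Fb(t_l)\le u$. We claim that
\begin{equation}
\E[\Psi(Z_l)-\Psi(Z_{l+1})\mid\mathcal F_l]\ge q^d/576\qquad\text{if }N-Z_l>N/(4A).
\label{eq:drift}
\end{equation}
Write $Z=Z_l$ and $\phi=Z/N$, and let $r$ be the number of servers outside $\mathcal C_l$ that job $l+1$ samples. Given $r$, these servers form a uniform subset. By~\eqref{eq:eps} and~\eqref{eq:epssum}, the job then clears with probability at least
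\[
q^r\Big(1-\frac r{N-Z}\sum_i\epsilon_i\Big)\ge\frac{q^r}2\ge\frac{q^d}2\,u^{-(d-r)} .
\]
This proves~\eqref{eq:drift} for $Z=0$. If $Z\ge d$, then $Z+r\le2Z$, and so
\[
\Psi(Z)-\Psi(Z+r)\ge\frac rd\Big(\frac1{4(1+\sigma\phi)^2}+\frac1\sigma\Big).
\]
Next, $\E[(r/d)u^{-(d-r)}]=(1-\phi)\E u^{-I}$. Here $I$ counts the members of $\mathcal C_l$ in a sample of $d-1$ out of $N-1$ servers that include all of $\mathcal C_l$. Since $1/u=1+(\sigma-1)/d$ and $Z\ge d\ge3$,
\begin{align*}
\E u^{-I}&\ge1+\frac{(\sigma-1)^2}{d^2}\binom{d-1}2\frac{Z(Z-1)}{(N-1)(N-2)}\\
&\ge1+\frac2{27}(\sigma-1)^2\phi^2\ge\frac{(1+\sigma\phi)^2}{18}.
\end{align*}
The left side of~\eqref{eq:drift} is therefore at least
\[
\frac{q^d}{36}(1-\phi)\Big(\frac14+\frac{(1+\sigma\phi)^2}\sigma\Big).
\]
For $\phi\le1/2$ the first term in the last bracket gives~\eqref{eq:drift}. For $\phi>1/2$ the second term does, because $1-\phi>1/(4\sigma)$.

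Summing~\eqref{eq:drift} over $l<n$ and using that $Z_l$ is nondecreasing, we get
\[
\P(E_n^c)\sum_{k=1}^n\Fb(y+2vk)^d\le\frac{3\cdot576}{a(y)} .
\]
The limit of the sum is at least $R(y)/(2v)-1$. Step~2 and $a(y)\le1$ now give the lemma. \QED

\begin{proposition}
\label{prop:ni}
For $d\ge3$ independent replicas, $\Gamma\lesssim\gamma$.
\end{proposition}
\Proof If $N=d$, then $\Gamma\le R(0)=\gamma$. Let $N>d$ and take $x=x_1$ in~\eqref{eq:Gamma}. By~\eqref{eq:x1} it suffices to show that $a(y)R(y)\lesssim v$ for each $y\ge x_1$ with $\sigma(y)<\infty$.

Let $y'$ be the first distant point in $[y,\infty)$, or $y'=\infty$ if there is none. The first point exists otherwise by right-continuity of $\sigma$. Put $M=DvN/d$. On $[y,y')$ we have $\sigma(t)\ge\max\{\sigma(y),t/M\}$. By~\eqref{eq:psi},
\[
a(y)\int_y^{y'}\Fb(t)^d\,dt\le\frac{d\sigma(y)}N\int_0^\infty\frac{4\,dt}{\max\{\sigma(y),t/M\}^2}=8Dv .
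\]
If $y'<\infty$, the remaining part satisfies $a(y)R(y')\le a(y')R(y')\lesssim v$ by Lemma~\ref{lem:distant}. \QED

\section{Examples}
\label{sec:ex}
Unless stated otherwise, the replicas in this section are independent and $d\ge3$. Let $B_{(1)}\le B_{(2)}$ be the two smallest replicas of a job. Then $\P(B_{(2)}>t)=\sigma(t)\Fb(t)^d$ wherever $\Fb(t)>0$.

The formula~\eqref{eq:Gamma} is exact in two classical cases. For $N=d$ it gives $\Gamma=\inf_x(x+R(x))=R(0)$. For unit exponential replicas, the choice $x=0$ gives $\Gamma\le1/N$, while every $x$ gives at least $(\min\{dx,1\}+e^{-dx})/N$. Hence $\Gamma=1/N$, in agreement with~\cite{G17}.

\begin{corollary}
\label{cor:order}
For all $N$, $d$ and $F$,
\[
\frac N{d\,\E B_{(2)}}\lesssim\lambda^*\lesssim\frac{N\log d}{d\,\E B_{(1)}} .
\]
\end{corollary}
\Proof For the first bound take $x=0$ and use $\sigma(y)R(y)\le\int_y^\infty\P(B_{(2)}>t)\,dt$. For the second use $\ell\le(1+\log d)N/d$, $a\ge d/N$ and $x+R(x)\ge R(0)$. \QED

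Splitting the servers into disjoint groups of size $d$ gives capacity $N/(d\,\E B_{(1)})$, see~\cite{JSW}. Random sampling thus gains at most a factor of order $\log d$ over such a partition. Example~\ref{ex:shift} shows that this gain is attained, and Example~\ref{ex:pareto} shows that the loss can be unbounded.

\begin{example}[Replicas bounded away from zero]
\label{ex:shift}\rm
Let $B_1$ be bounded below by a positive constant and have finite mean, and let $N\ge2d$. Take $x$ with $F(x)\ge1/2$. Then $\ell(x)\gtrsim(N/d)\log d$, and $\sigma(y)R(y)\le d\,2^{2-d}\,\E B_1$ for $y\ge x$. Together with Corollary~\ref{cor:order} this gives
\[
\lambda^*\asymp_F N\,\frac{\log d}d .
\]
\end{example}

\begin{example}[Weibull replicas]\rm
Let $\Fb(t)=e^{-t^\nu}$. Both $\E B_{(1)}$ and $\E B_{(2)}$ are of order $d^{-1/\nu}$. Since $F(x)\le x^\nu$, we have $x/\ell(x)\gtrsim_\nu(d/N)\min\{x,d^{-1/\nu}\}$. Hence, for all $N\ge d$,
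\[
\lambda^*\asymp_\nu N\,d^{1/\nu-1}.
\]
\end{example}

\begin{example}[Heavy tails]
\label{ex:pareto}\rm
For $y<x$ we have $a(y)R(y)\le xd/N+a(x)R(x)$, and $1/\Fb\le\sigma\le d/\Fb$. For fixed $d$, Theorem~\ref{thm:ind} therefore simplifies to
\[
\frac1{\lambda^*}\asymp_d\sup_{y\ge0}\frac{R(y)}{\max\{1,N\Fb(y)\}} .
\]
Thus the capacity grows linearly in $N$ if and only if $R/\Fb$ is bounded. For Pareto replicas with $\Fb(t)=\min\{1,t^{-\nu}\}$ and $\nu>1/d$ we obtain
\[
\lambda^*\asymp_{d,\nu}N^{\min\{1,\,d-1/\nu\}}.
\]
For $1/d<\nu<1/(d-1)$ the capacity per server tends to zero, although it stays constant under a partition into groups.
\end{example}

\begin{example}[Scaled Bernoulli slowdowns]\rm
Let $B_i=K$ with probability $1/K$ and $B_i=0$ otherwise, where $K\ge2$. On $[0,K)$ we have $\sigma\asymp dK$ and $R(y)=(K-y)K^{-d}$, and $x=0$ is optimal in~\eqref{eq:Gamma} up to a constant. For $d=2$, condition~\eqref{eq:crit} reads $(1-s)/K\le\kappa\max\{e^{-s/\kappa},1/N\}$ for $0\le s\le1$. Hence
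\[
\lambda^*\asymp K^{d-1}+\frac{NK^{d-2}}{d^2}\quad(d\ge3),\qquad\lambda^*\asymp K+N\log K\quad(d=2).
\]
The first terms are the capacity found in~\cite{RBB} for large $K$. The logarithm shows that Theorem~\ref{thm:ind} does not extend to $d=2$.

Now multiply all replicas of a job by a common independent job size $X$ with $\E X=1$, as in the S\&X model. Then $q_r(t)=K^{-r}\P(KX>t)$. The time change $t\mapsto\E\min\{KX,t\}$ turns~\eqref{eq:ode} and~\eqref{eq:crit} into their versions for $X\equiv1$. By Theorem~\ref{thm:gen}, the two formulas above remain valid for every distribution of $X$, with constants that depend only on $d$.
\end{example}

\section{Conclusion}
\label{sec:concl}
We have determined the capacity of cancel-on-completion redundancy scheduling with FCFS servers up to a constant factor, for all service requirement distributions and all numbers of servers. The factor is absolute for independent replicas and depends only on $d$ for dependent ones. The Poisson assumption was used only in Lemma~\ref{lem:sat}; all other proofs concern the free process.

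The exact capacity remains unknown in general, and it would be useful to know how close to one the constants can be made. It is also open whether there is a formula for dependent replicas that is uniform in $d$, and whether the same methods apply to jobs that need $k$ out of their $d$ replicas.

\end{document}
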